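\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Open Problem}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}

\title{Coefficientwise Hankel-total positivity\\ of continued fractions is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Stieltjes, the total positivity of a real Hankel matrix can be read off from the signs in a continued fraction. When the entries are polynomials and positivity is meant coefficientwise, the known continued-fraction criteria are sufficient but not necessary. We show that no effective necessary and sufficient condition exists. Coefficientwise Hankel-total positivity is undecidable for the Jacobi-type continued fractions with $\gamma_0=A+B$, $\gamma_n=B+nC$ and $\beta_n=nD$, where $A,B,C,D$ are polynomials with nonnegative integer coefficients. These are specialisations of the continued fraction for permutations that was conjectured by Sokal and Zeng and proved by Deb. The property is also undecidable in a single variable, for Stieltjes-type continued fractions with $48$ levels. In both results we may assume that every positive evaluation of the sequence is a Stieltjes moment sequence.
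\end{abstract}

\noindent{\bf Mathematics Subject Classification (MSC 2020) codes:}
05A15 (Primary); 03D35, 05A05, 11U05, 15B48, 30B70 (Secondary).

\tableofcontents

\section{Introduction}

\subsection{Foreword}

Sokal and Zeng \cite{SZ}, Deb and Sokal \cite{DS} and Deb \cite{Deb} have found continued fractions that count permutations and D-permutations by many statistics at once, among them records, crossings, nestings and cycles. One of the main uses of such formulae is in Sokal's programme of coefficientwise Hankel-total positivity, for which see \cite{PSZ}. There one asks whether every minor of the Hankel matrix of the counting polynomials has nonnegative coefficients.

For D-permutations the continued fraction answers this question at once. The master T-fraction of \cite{Deb} has nonnegative coefficients, so by \cite[Theorem~9.9]{PSZ} the answer is yes, and it stays yes when polynomials with nonnegative coefficients are substituted for the variables. For permutations one obtains a J-fraction, and the answer depends on the substitution.

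The standard sufficient condition for a J-fraction is that its tridiagonal matrix be coefficientwise totally positive; see Wang and Zhu \cite[Theorem~3.2]{WZ}, and also \cite{PZ,LRZ}. Branched continued fractions and production matrices \cite{PSZ} widen the range of this method. Conditions of this kind are known to be far from necessary \cite[Section~1]{DS2}. Recently Zhu \cite{Zhu} gave an exact criterion for polynomials of binomial type with real cumulants. One would like an exact criterion for continued fractions, to play the role that Stieltjes' theorem plays for real sequences.

We prove that there is no such criterion that can be checked by an algorithm. This is so already for the J-fraction of \cite[Theorem~3.1]{Deb}, and already for finite S-fractions in one variable. It follows that no method based on finite certificates can account for all the positive cases.

Our source of undecidability is Hilbert's tenth problem. Its use for the coefficients of rational series is classical \cite{SS}. It has also been applied to inequalities between graph densities \cite{HN} and between symmetric functions \cite{DSch}. The difficulty here is that a Hankel matrix has infinitely many minors, all tied to one sequence. When the Diophantine equation has no solution, every coefficient of every one of them must be nonnegative. We do not know of an earlier undecidability result for Hankel-total positivity.

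\subsection{Continued fractions and Hankel-total positivity}

Let $(a_n)_{n\ge0}$ be a sequence with $a_0=1$. We consider J-fractions
\begin{equation}\label{eq.J}
\sum_{n\ge0}a_nt^n=\cfrac{1}{1-\gamma_0t-\cfrac{\beta_1t^2}{1-\gamma_1t-\cfrac{\beta_2t^2}{1-\cdots}}}
\end{equation}
and S-fractions
\begin{equation}\label{eq.S}
\sum_{n\ge0}a_nt^n=\cfrac{1}{1-\cfrac{\alpha_1t}{1-\cfrac{\alpha_2t}{1-\cdots}}}\;.
\end{equation}
For real $a_n$, three conditions are equivalent \cite{St,GK}: all minors of $(a_{i+j})_{i,j\ge0}$ are nonnegative; the $a_n$ are the moments of a positive measure on $[0,\infty)$; and \eqref{eq.S} holds with all $\alpha_i\ge0$. Such a sequence is a \emph{Stieltjes moment sequence}.

Put $\N=\{0,1,2,\dots\}$. For real polynomials we write $f\succeq g$ if all coefficients of $f-g$ are nonnegative. We write $|f|$ for the polynomial whose coefficients are the absolute values of those of $f$. For $k$-element sets $I,J\subset\N$ let
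\[
H_{I,J}(a)=\det(a_{i+j})_{i\in I,\,j\in J}.
\]
A sequence of polynomials is \emph{coefficientwise Hankel-totally positive} if $H_{I,J}(a)\succeq0$ for all $I$ and $J$.

\subsection{Overview of proofs}

In both proofs we construct sequences for which most coefficients of the Hankel minors are nonnegative automatically, and the remaining ones can be computed.

For J-fractions we use a variable $y$ and the observation that $5$ is not a sum of numbers from $\{3,4,6,7\}$, whereas $10=3+7=3+3+4$. We place signed weights at $y^5$ and large positive weights at $y^3,y^4,y^6,y^7$. An operation on nonintersecting paths shows that the positive weights absorb every negative term, except at one power of $y$ in each minor. Gaps of this kind are a known obstruction to the positivity of powers of a polynomial; see for instance \cite{MS}. The unprotected coefficient is governed by a polynomial $b^m(p+mq)$, where $m=\binom k2$ and $k$ is the size of the minor. We then encode an arbitrary Diophantine equation in these polynomials.

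For S-fractions the size of the critical minor is fixed, and the Diophantine unknowns are its row indices. Only one fixed monomial can have a negative coefficient, and this lets us merge all the variables into one.

\subsection{Outline of paper}

Section~\ref{sec.results} contains the statements of our results, and Section~\ref{sec.prelim} collects the known facts that we use. We treat J-fractions in Section~\ref{sec.J} and S-fractions in Section~\ref{sec.S}. Section~\ref{sec.final} lists some open problems.

\section{Statements of results}\label{sec.results}

\subsection{J-fractions with affine coefficients}

\begin{thm}\label{thm.J}
There is a fixed finite set $\mathbf x$ of variables for which the following problem is undecidable. Given $A,B,C,D\in\N[\mathbf x]$, determine whether the sequence defined by \eqref{eq.J} with
\begin{equation}\label{eq.ABCD}
\gamma_0=A+B,\qquad \gamma_n=B+nC,\qquad \beta_n=nD\qquad(n\ge1)
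\end{equation}
is coefficientwise Hankel-totally positive.

The problem remains undecidable for inputs that give a Stieltjes moment sequence at every nonnegative real point. It also remains undecidable if we ask only whether $\det(a_{i+j+1})_{0\le i,j<k}\succeq0$ for all $k$.
\end{thm}

Let $\widehat Q_n$ be the polynomial of \cite[eq.~(2.29)]{SZ}, which counts permutations of $[n]$ by their record-and-cycle classification, the levels of their fixed points, and their cycles. Deb \cite[Theorem~3.1]{Deb} proved that when $v_1=y_1$ it has a J-fraction with $\gamma_0=\lambda w_0$ and, for $n\ge1$,
\[
\gamma_n=x_2+y_2+(n-1)(u_2+v_2)+\lambda w_n,\qquad
\beta_n=(\lambda+n-1)\bigl(x_1+(n-1)u_1\bigr)y_1 .
\]
We obtain \eqref{eq.ABCD} by setting $\lambda=x_1=1$, $u_1=y_2=v_2=0$, $x_2=u_2=C$, $y_1=D$, $w_0=A+B$ and $w_n=B$ for $n\ge1$. This gives:

\begin{cor}
It is undecidable whether $(\widehat Q_n)_{n\ge0}$ is coefficientwise Hankel-totally positive after a given substitution of polynomials with nonnegative integer coefficients for its variables, even if $v_1=y_1$ and $w_1=w_2=\cdots$.
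\end{cor}

The next corollary says what the theorem implies for computer experiments and for methods of proof. We call $(A,B,C,D)$ \emph{positive} if its sequence is coefficientwise Hankel-totally positive.

\begin{cor}\label{cor.logic}
\begin{itemize}
\item[(a)] For nonpositive inputs, the size of the smallest Hankel minor with a negative coefficient is not bounded by any computable function of the input.
\item[(b)] There is no algorithmically checkable system of finite certificates in which exactly the positive inputs have a certificate.
\item[(c)] If ZFC is consistent, then there is a positive input whose positivity is not provable in ZFC.
\end{itemize}
\end{cor}

We prove Theorem~\ref{thm.J} and Corollary~\ref{cor.logic} in Section~\ref{sec.J}.

\subsection{Finite S-fractions in one variable}

An S-fraction with all $\alpha_i\succeq0$ always gives a coefficientwise Hankel-totally positive sequence \cite[Theorem~9.8]{PSZ}. Suppose instead that the $\alpha_i$ are only pointwise positive.

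\begin{thm}\label{thm.S}
The following problem is undecidable. Given polynomials $\alpha_1,\dots,\alpha_{48}\in\Z[x]$ that are positive for all $x>0$, determine whether the sequence defined by \eqref{eq.S} with $\alpha_{49}=0$ is coefficientwise Hankel-totally positive.

The problem remains undecidable for inputs in which all Hankel minors of sizes other than $12$ and $13$ have nonnegative coefficients.
\end{thm}

In particular, the $q$-Stieltjes moment property of \cite{WZ} is undecidable for sequences in $\N[q]$ with a rational generating function. We prove Theorem~\ref{thm.S} in Section~\ref{sec.S}.

\section{Proof preliminaries}\label{sec.prelim}

\subsection{Hankel minors and Schur polynomials}

Let $V(\theta)=\prod_{r<s}(\theta_s-\theta_r)$, where $\theta=(\theta_1,\dots,\theta_k)$. For $I=\{i_1<\dots<i_k\}$ define $s_I$ by $\det(\theta_r^{i_s})=V(\theta)s_I(\theta)$. This is the Schur polynomial of the partition $(i_k-k+1,\dots,i_2-1,i_1)$. Put
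\[
G=G_{I,J}=s_Is_J .
\]
Then $G$ is symmetric and homogeneous, $G\succeq0$, and $G$ is a nonnegative integer combination of the $s_L$ \cite[Chapter~I]{Mac}.

Let $\cL$ be the linear functional on polynomials in one variable whose moments are the $a_n$. Expanding the determinants gives Andr\'eief's identity
\begin{equation}\label{eq.andreief}
H_{I,J}(a)=\frac1{k!}\,\cL^{\otimes k}\bigl(V^2G\bigr).
\end{equation}
In particular, if $a_n=\sum_iW_i\theta_i^n$ is a finite sum and $\theta_S=(\theta_i)_{i\in S}$, then
\begin{equation}\label{eq.CB}
H_{I,J}(a)=\sum_{|S|=k}T_S,\qquad T_S=V(\theta_S)^2\,G(\theta_S)\prod_{i\in S}W_i .
\end{equation}

\subsection{Motzkin paths}

In \eqref{eq.J}, $a_n$ is the total weight of the Motzkin paths of length $n$, where a rise has weight $1$, a level step at height $j$ has weight $\gamma_j$, and a fall from height $j$ has weight $\beta_j$ \cite{Fl}. More generally, let $P_l$ be the monic orthogonal polynomials of $\cL$. Then $\cL(\theta^nP_l)$ equals $\beta_1\cdots\beta_l$ times the total weight of the paths of length $n$ from height $0$ to height $l$ \cite{Vi}. Replacing $\theta^n$ by $(\theta-1)^n$ in this formula replaces every $\gamma_j$ by $\gamma_j-1$.

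\subsection{Three classical theorems}

\begin{thm}[Davis--Putnam--Robinson--Matiyasevich \cite{Mat}]\label{thm.DPRM}
There is a polynomial $U\in\Z[a,n_1,\dots,n_d]$ such that the set of $a\in\N$ for which $U(a,n)=0$ has a solution $n\in\N^d$ is undecidable.
\end{thm}

\begin{thm}[Sun \cite{Sun}]\label{thm.Sun}
It is undecidable whether a given polynomial in $\Z[n_1,\dots,n_{11}]$ has a zero in $\Z^{11}$.
\end{thm}

\begin{thm}[P\'olya \cite{Po}]\label{thm.Polya}
Let $f$ be a real homogeneous polynomial that is strictly positive on the standard simplex. For all large $R$, every monomial of degree $R+\deg f$ has a strictly positive coefficient in $(\sum_ix_i)^Rf$.
\end{thm}

A suitable $R$ can be found by trying $R=1,2,\dots$ in turn, so our uses of Theorem~\ref{thm.Polya} are effective.

\section{J-fractions: Proof of Theorem~\ref{thm.J}}\label{sec.J}

\subsection{The construction}

Let $b,p,q$ be integer polynomials, not involving the variable $y$, such that
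\begin{equation}\label{eq.hyp}
b\succeq1,\qquad b\succeq p\succeq0,\qquad b\succeq|q| .
\end{equation}
Put $\omega=16(y^3+y^4+y^6+y^7)$ and
\begin{equation}\label{eq.constr}
A=y^5p,\qquad B=1+\omega b,\qquad C=\omega b+y^5(b+q),\qquad D=y^5b .
\end{equation}
These four polynomials have nonnegative integer coefficients. Let $(a_n)$ be the sequence given by \eqref{eq.J} and \eqref{eq.ABCD}.

\begin{prop}\label{prop.transfer}
The sequence $(a_n)$ is a Stieltjes moment sequence at every nonnegative real point. Moreover, for each $k\ge1$ and $m=\binom k2$, the following are equivalent:
\begin{itemize}
\item[(i)] all $k\times k$ Hankel minors of $(a_n)$ have nonnegative coefficients;
\item[(ii)] $\det(a_{i+j+1})_{0\le i,j<k}\succeq0$;
\item[(iii)] $b^m(p+mq)\succeq0$.
\end{itemize}
\end{prop}

We prove this in Sections~\ref{sub.paths} and~\ref{sub.first}. Set
\[
\beta_0=0,\qquad r_0=p,\qquad r_j=jq\quad(j\ge1),\qquad c_j=(j+1)b .
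\]
Then for all $j\ge0$ we have $|r_j|\preceq c_j$ and
\begin{equation}\label{eq.delta}
\beta_j=y^5jb,\qquad \gamma_j=1+\beta_j+\delta_j,\qquad\text{where}\quad \delta_j=\omega c_j+y^5r_j .
\end{equation}
A single $\delta_j$ may have negative coefficients, but a product of several cannot.

\begin{lem}\label{lem.marks}
For $l\ge2$ we have $\delta_{j_1}\cdots\delta_{j_l}\succeq0$. For $l=2,3$ we have
\[
\delta_{j_1}\cdots\delta_{j_l}\succeq3y^{10}c_{j_1}\cdots c_{j_l}.
\]
\end{lem}

\begin{proof}
Let $w=1+y+y^3+y^4$, so that $\delta_j=y^3(16wc_j+y^2r_j)$. Expanding the product and using $|r_j|\preceq c_j$ gives
\[
\delta_{j_1}\cdots\delta_{j_l}\succeq y^{3l}c_{j_1}\cdots c_{j_l}\bigl[2(16w)^l-(16w+y^2)^l\bigr].
\]
For $l=2$ and $l=3$ the bracket equals
\[
256w^2-(32y^2w+y^4)\qquad\text{and}\qquad 4096w^3-(768y^2w^2+48y^4w+y^6)
\]
respectively. The coefficients of $w^2$ are $1,2,1,2,4,2,1,2,1$. Hence $w^l$ has coefficients at least $1$ in all degrees from $0$ to $4l$. The subtracted polynomials have degree at most $4l$, and coefficients at most $32$ and $3121$ respectively. So the bracket has coefficients at least $3$ in all degrees from $0$ to $4l$. This proves the second claim. The first follows by splitting the factors into groups of two or three.
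\end{proof}

\subsection{Nonintersecting paths}\label{sub.paths}

Consider the directed graph on the points $(s,h)\in\Z\times\N$ with $s+h$ even, with the following edges:
\begin{itemize}
\item up steps $(s,h)\to(s+1,h+1)$, of weight $1$;
\item down steps $(s,h)\to(s+1,h-1)$, of weight $1$ if $h$ is odd and $\beta_{h/2}$ if $h$ is even;
\item long level steps $(s,2j)\to(s+2,2j)$, of weight $\delta_j$.
\end{itemize}
This is the planar Schr\"oder-path network of \cite{PSZ}, with long level steps at even heights only.

We say that a path through $(2t,2j)$ is at \emph{level} $j$ at \emph{time} $t$. Between consecutive times, a path at level $j$ makes one of five moves:
\begin{center}
\begin{tabular}{l|ccccc}
move & rise & fall & peak & dip & mark\\ \hline
steps & up, up & down, down & up, down & down, up & long level\\
weight & $1$ & $\beta_j$ & $1$ & $\beta_j$ & $\delta_j$
\end{tabular}
\end{center}
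By \eqref{eq.delta}, the paths from $(-2i,0)$ to $(2j,0)$ have total weight $a_{i+j}$.

By the Lindstr\"om--Gessel--Viennot lemma \cite{GV}, $H_{I,J}(a)$ is the total weight of the systems of vertex-disjoint paths from $\{(-2i,0):i\in I\}$ to $\{(2j,0):j\in J\}$. Planarity forces the paths to be nested, so no signs occur. At a nonnegative real point every $\delta_j$ is nonnegative, since $16w\ge y^2$ there. This proves the first assertion of Proposition~\ref{prop.transfer}.

Number the paths of a system $\pi_0,\dots,\pi_{k-1}$ from the inside out, and let $\eta_i(t)$ be the level of $\pi_i$ at time $t$. Then $\eta_i(t)>\eta_{i-1}(t)$ whenever the latter is defined. In particular $\eta_i(0)\ge i$, so $\pi_i$ has at least $i$ falls. The \emph{excess} of a system is its total number of falls and dips, minus $m=\binom k2$. It is nonnegative.

\begin{lem}\label{lem.paths}
In a $k\times k$ Hankel minor, the coefficient of $y^e$ is $\succeq0$ for every $e\ne5m+5$.
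\end{lem}

\begin{proof}
Systems with no marks, or with at least two, have weight $\succeq0$ by Lemma~\ref{lem.marks}. A system with exactly one mark has weight $(\omega c_l+y^5r_l)$ times a product of $\beta$'s. We call the contribution of $y^5r_l$ its \emph{signed part}; the rest is $\succeq0$. If the excess is zero, the signed part involves only the power $y^{5m+5}$.

It remains to absorb the signed parts of the one-mark systems of positive excess. We map each of them to a system with two or three marks.

\smallskip\noindent
{\it Case 1: the system has a dip.} Choose one, at level $j$ say, and replace it by a mark. No new vertex is used, so the paths remain disjoint. The weight changes from $\delta_l\beta_jR$ to $\delta_l\delta_jR$, where $R\succeq0$ is the product of the other $\beta$'s. Note that $|y^5r_l\beta_j|\preceq y^{10}c_lc_j$.

\smallskip\noindent
{\it Case 2: the system has no dip.} Let $i$ be minimal such that $\pi_i$ has more than $i$ falls. A \emph{plateau} of $\pi_i$ consists of a rise to some level $j$, then any number of peaks and marks, then a fall. Write $[t_1,t_2]$ for the interval of times that it spends at level $j$. We claim that some plateau satisfies
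\begin{equation}\label{eq.room}
\eta_{i-1}(t)\le j-2\quad\text{for all $t\in[t_1,t_2]$ at which $\eta_{i-1}$ is defined.}
\end{equation}

If $i=0$, any plateau will do. Otherwise $\pi_{i-1}$ has exactly $i-1$ falls and $\eta_{i-1}(0)\ge i-1$. So $\eta_{i-1}$ is nondecreasing up to time $0$, where it equals $i-1$, and is nonincreasing afterwards. A plateau with $t_2<0$ satisfies \eqref{eq.room}, because
\[
\eta_{i-1}(t)\le\eta_{i-1}(t_2+1)<\eta_i(t_2+1)=j-1 .
\]
By symmetry, so does a plateau with $t_1>0$. If there is no plateau of either kind, then every plateau contains time $0$, so there is only one. In that case all rises of $\pi_i$ precede all its falls. Hence $j\ge i+1$, and \eqref{eq.room} again holds. This proves the claim.

Lower such a plateau: replace its rise and its fall by marks at level $j-1$, and move everything between them down by one level. The new vertices have height $2j-2$ at even abscissae and $2j-1$ at odd abscissae. By \eqref{eq.room}, the inner paths have height at most $2j-3$ there. The outer paths have height at least $2j+1$. So the paths remain disjoint.

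The weight changes from $\delta_l\beta_jR$ to $\delta_{l'}\delta_{j-1}^2R$. Here $l'=l-1$ if the old mark lies in the plateau, and $l'=l$ otherwise. Since $|r_l|\preceq lb=c_{l-1}$ for $l\ge1$, and $jb\preceq c_{j-1}^2$, we have $|y^5r_l\beta_j|\preceq y^{10}c_{l'}c_{j-1}^2$.

\smallskip
In both cases Lemma~\ref{lem.marks} shows that the weight of the image is $\succeq$ three times the absolute value of the signed part. A system can be recovered from its image once we know which mark is the old one, so each image has at most three preimages. Thus these signed parts, together with the weights of the systems with at least two marks, have a sum that is $\succeq0$.
\end{proof}

\subsection{The remaining coefficient}\label{sub.first}

\begin{lem}\label{lem.first}
Let $k\ge2$ and $m=\binom k2$. Consider the J-fraction with $\gamma_j=1+hg_j$ and $\beta_j=hb_j$, and set $b_0=0$. There are numbers $G_1,G_2,G_3\ge0$, depending only on $I$ and $J$, such that
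\[
[h^{m+1}]\,H_{I,J}=\Bigl(\prod_{j=1}^{k-1}b_j^{k-j}\Bigr)\Bigl(G_1\sum_{j<k}(g_j-b_j)+G_2\sum_{j<k}b_j+G_3b_k\Bigr).
\]
For $I=\{1,\dots,k\}$ and $J=\{0,\dots,k-1\}$ we have $(G_1,G_2,G_3)=(1,0,0)$.
\end{lem}

\begin{proof}
We may treat $h$, the $g_j$ and the $b_j$ as indeterminates. For symmetric $f$, define $\langle f\rangle$ by
\[
\frac1{k!}\cL^{\otimes k}(V^2f)=\langle f\rangle\prod_{j=1}^{k-1}\beta_j^{k-j}.
\]
By \eqref{eq.andreief}, we must find the coefficient of $h$ in $\langle G\rangle$.

Put $u_r=\theta_r-1$. Let $M_{n,l}$ be the weight of the Motzkin paths of length $n$ from height $0$ to height $l$, with weights $hg_j$ for level steps and $hb_j$ for falls. We have $V(\theta)=V(u)=\det(P_{s-1}(\theta_r))$. So for a partition $\kappa$ with at most $k$ parts, the formula for $\cL((\theta-1)^nP_l)$ in Section~\ref{sec.prelim} gives
\[
\langle s_\kappa(u)\rangle=\det\bigl(M_{\kappa_r+k-r,\,k-s}\bigr)_{1\le r,s\le k}.
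\]
This is homogeneous of degree $|\kappa|$ if $g_j$ has degree $1$ and $b_j$ has degree $2$. It is therefore $O(h^2)$ for $|\kappa|\ge3$. Also $\langle1\rangle=1$, and modulo $h^2$,
\begin{align*}
\langle s_1(u)\rangle&=M_{k,k-1}=h\sum_{j<k}g_j,\\
\langle s_2(u)\rangle&=M_{k+1,k-1}\equiv h\sum_{j\le k}b_j,\\
\langle s_{11}(u)\rangle&=M_{k,k-1}M_{k-1,k-2}-M_{k,k-2}\equiv-h\sum_{j<k}b_j .
\end{align*}

Write $G=\sum_nK_n\theta^n$ with $K_n\ge0$. The terms of degrees one and two in $G(1+u)$ are
\[
G_1s_1(u)+G_3\bigl(s_2(u)-s_{11}(u)\bigr)+G_4s_{11}(u),
\]
where $G_1=\sum K_nn_1$, $G_3=\sum K_n\binom{n_1}2$ and $G_4=\sum K_nn_1n_2$. This gives the stated formula with $G_2=G_1+2G_3-G_4$. By the symmetry of $G$,
\[
G_2=\sum_nK_n(n_1^2-n_1n_2)=\tfrac12\sum_nK_n(n_1-n_2)^2\ge0 .
\]
For the last assertion, note that $G=\theta_1\cdots\theta_k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.transfer}]
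For $k=1$ all three conditions hold, so let $k\ge2$. Clearly (i) implies (ii).

The weight of every path system contains at least $m$ factors $\beta_j$. Hence a term that uses a monomial of $\omega$ has $y$-degree $5m+3$, $5m+4$, or at least $5m+6$. So we may set $\omega=0$ when computing the coefficient of $y^{5m+5}$.

Apply Lemma~\ref{lem.first} with $h=y^5$, $b_j=jb$ and $g_j=jb+r_j$. Since $\sum_{j<k}r_j=p+mq$, we find
\[
[y^{5m+5}]\,H_{I,J}=\Bigl(\prod_{j=1}^{k-1}j^{k-j}\Bigr)\,b^m\bigl(G_1(p+mq)+(mG_2+kG_3)\,b\bigr).
\]
The last assertion of Lemma~\ref{lem.first} now shows that (ii) implies (iii). The same formula and Lemma~\ref{lem.paths} show that (iii) implies (i).
\end{proof}

\subsection{Encoding a Diophantine inequality}

\begin{lem}\label{lem.pencil}
Let $e\ge2$ be even, and let $F\in\Z[n_1,\dots,n_d]$ have degree at most $e$. One can compute integer polynomials $b,p,q$ in $d+e+2$ variables that satisfy \eqref{eq.hyp} and have the following properties.
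\begin{itemize}
\item[(a)] If $F\ge0$ on $\N^d$, then $b^m(p+mq)\succeq0$ for all $m\ge0$.
\item[(b)] Otherwise $b^m(p+mq)$ has a negative coefficient for all large $m$.
\end{itemize}
\end{lem}

\begin{proof}
Let $T=e+2$, and take variables $x_1,\dots,x_d,u_1,\dots,u_T$. Put $X=1+x_1+\dots+x_d$. For $S\subseteq[T]$ put
\[
E_S=\prod_{j\in S}(1-u_j)^2\prod_{j\notin S}(1+u_j)^2,\qquad\text{and let}\quad b_*=X^eE_\emptyset .
\]

\smallskip\noindent
{\it Step 1: Normalised coefficients.} Fix $m\ge0$ and let $N=m+1$. The monomials of $b_*^N$ are the $x^n\prod_ju_j^{N+\varepsilon_j}$ with $|n|\le eN$ and $|\varepsilon_j|\le N$. Suppose that every monomial of $f$ occurs in $b_*$. Then every monomial of $b_*^mf$ occurs in $b_*^N$. Let $f^\circ(n,\varepsilon)$ be its coefficient in $b_*^mf$ divided by its coefficient in $b_*^N$.

Write $z^{\underline l}=z(z-1)\cdots(z-l+1)$ and $n^{\underline\nu}=\prod_in_i^{\underline{\nu_i}}$. The multinomial theorem and the identity $(1-u)^2=(1+u)^2-4u$ give, for $|\nu|\le e$,
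\begin{equation}\label{eq.norm}
\bigl(x^\nu X^{e-|\nu|}E_S\bigr)^\circ=\frac{n^{\underline\nu}}{(eN)^{\underline{|\nu|}}}\prod_{j\in S}\phi_j,
\qquad \phi_j=\frac{2\varepsilon_j^2-N}{N(2N-1)} .
\end{equation}
The first factor lies in $[0,1]$, and $|\phi_j|\le1$.

\smallskip\noindent
{\it Step 2: The coefficients at $\varepsilon=0$.} Here every $\phi_j$ equals $\phi=-1/(2N-1)$, and $N=(1-1/\phi)/2$. So for $l\le e$ there are rational numbers $\kappa_{l,t}$, independent of $N$, such that
\[
\phi^T(eN)^{\underline l}=\sum_{t=2}^T\kappa_{l,t}\,\phi^t .
\]
The sum starts at $t=2$ because $T-l\ge2$. Write $F(n)=\sum_{|\nu|\le e}f_\nu n^{\underline\nu}$, and define
\[
Z=\sum_\nu\sum_{t=2}^Tf_\nu\,\kappa_{|\nu|,t}\,x^\nu X^{e-|\nu|}E_{\{1,\dots,t\}} .
\]
Choose an integer $K\ge\sum_{\nu,t}|f_\nu\kappa_{|\nu|,t}|$. By \eqref{eq.norm},
\begin{equation}\label{eq.Z}
Z^\circ(n,0)=\phi^TF(n),\qquad |Z^\circ(n,\varepsilon)|\le K|\phi_1\phi_2| .
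\end{equation}

\smallskip\noindent
{\it Step 3: The coefficients at $\varepsilon\ne0$.} Put
\[
p=KX^e\sum_{j=1}^T(E_\emptyset+E_{\{j\}}),\qquad q=Z+2KX^e\sum_{j=1}^TE_{\{j\}} .
\]
Then $p\succeq0$, since $(1+u)^2+(1-u)^2=2+2u^2$. As $1+(2m+1)\phi_j=2\varepsilon_j^2/N$, we have
\begin{equation}\label{eq.pencil}
(p+mq)^\circ=mZ^\circ+\frac{2K}N\sum_j\varepsilon_j^2 .
\end{equation}
Suppose that $\rho=\max_j\varepsilon_j^2\ge1$. If $2\rho\ge N$, then $|\phi_1|\le2\rho/N^2$ and $|\phi_2|\le1$. If $2\rho<N$, then $|\phi_1|,|\phi_2|\le1/N$. In both cases $m|\phi_1\phi_2|\le2\rho/N$. By \eqref{eq.Z}, the right side of \eqref{eq.pencil} is then nonnegative.

\smallskip
At $\varepsilon=0$ the right side of \eqref{eq.pencil} is $m\phi^TF(n)$, and $\phi^T>0$ since $T$ is even. Any given $n\in\N^d$ satisfies $|n|\le eN$ for large $m$. So (a) and (b) hold with $b_*$ in place of $b$. Finally, multiply $p$ and $q$ by a common denominator, and let $b$ be a large positive integer multiple of $b_*$. Then \eqref{eq.hyp} holds.
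\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.J}]
Take $U$ as in Theorem~\ref{thm.DPRM}. For $a\in\N$ let $F(n)=2U(a,n)^2-1$. Then $F\ge0$ on $\N^d$ if and only if $U(a,\cdot)$ has no zero in $\N^d$. The degree of $F$ is bounded independently of $a$.

Lemma~\ref{lem.pencil} and \eqref{eq.constr} produce polynomials $A,B,C,D$ in a fixed number of variables. By Proposition~\ref{prop.transfer}, their sequence is coefficientwise Hankel-totally positive if and only if $U(a,\cdot)$ has no zero. The other two assertions also follow from that proposition.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.logic}]
(a) Given such a bound, we could decide the inputs above by computing the finitely many determinants in Proposition~\ref{prop.transfer}(ii) up to that size.

(b) We could decide any input by searching simultaneously for a certificate and for a minor with a negative coefficient.

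(c) For a nonpositive input, ZFC can verify a negative coefficient, so by consistency it does not prove that input positive. If it proved the positivity of every positive input, its proofs would be certificates as in (b).
\end{proof}

\subsection{An example}

Take $b=2(1+u)^2$, $p=2+2u^2$ and $q=2(1-u)^2$. As in \eqref{eq.pencil}, the coefficient of $u^i$ in $b^m(p+mq)$ is a positive multiple of $(i-m-1)^2$ for $0\le i\le 2m+2$. For instance $b(p+q)=8(1+u+u^3+u^4)$. So \eqref{eq.constr} gives a coefficientwise Hankel-totally positive sequence in $u$ and $y$. The tridiagonal criterion does not detect this, because
\[
[y^5](\gamma_0\gamma_1-\beta_1)=p+q=4-4u+4u^2 .
\]

\section{S-fractions: Proof of Theorem~\ref{thm.S}}\label{sec.S}

\subsection{A sequence with one unprotected monomial}

\begin{prop}\label{prop.atoms}
Let $d\ge2$, and let $P\in\Z[\ell_1,\dots,\ell_d]$ be symmetric. One can compute a monomial $\fm$ and polynomials $W_i,\theta_i$ $(1\le i\le2d)$ in $\Z[u_1,\dots,u_d,v,y,z]$ such that $a_n=\sum_iW_i\theta_i^n$ has the following properties.
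\begin{itemize}
\item[(i)] At every positive real point, all $W_i>0$ and $0<\theta_1<\dots<\theta_{2d}$.
\item[(ii)] Every coefficient of every Hankel minor is nonnegative, except possibly the coefficient of $\fm$ in a $d\times d$ minor.
\item[(iii)] There is a constant $\kappa>0$ such that, if $|I|=|J|=d$ and $G_{I,J}=\sum_Lg_Ls_L$, then
\[
[\fm]\,H_{I,J}(a)=\kappa\sum_Lg_L\,s_L(1,2,\dots,d)\,P(L).
\]
\end{itemize}
\end{prop}

\begin{proof}
Choose an integer $K\ge\max(1,\deg P)$. Put
\[
U=(u_1\cdots u_d)^K,\qquad M=dK+1,\qquad s=u_1+\dots+u_d,\qquad \Lambda=1+s^M .
\]

\smallskip\noindent
{\it Step 1: Definition of the $\theta_i$.} For $1\le i\le d$ let
\[
\theta_i=i+u_1+\dots+u_i,\qquad \theta_{d+i}=2di\,\Lambda .
\]
Within each of the two groups, the $\theta$'s increase coefficientwise. For $i,j\le d$, homogenise $\theta_{d+j}-\theta_i$ with a new variable $u_0$. The result is at least $2d(u_0^M+s^M)-u_0^{M-1}(du_0+s)$ on the simplex, which is strictly positive. By Theorem~\ref{thm.Polya} there is an $R$ with $(1+s)^R(\theta_{d+j}-\theta_i)\succeq0$ for all $i,j\le d$. Put
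\[
\Pi=(1+s)^{2dR},\qquad \Delta=V(\theta_1,\dots,\theta_d).
\]

\smallskip\noindent
{\it Step 2: Encoding $P$.} Regard a polynomial $f$ in $u_1,\dots,u_d$ as a polynomial in $\theta_1,\dots,\theta_d$. Let $\rho(f)$ be the value at $u=0$ of
\[
P\Bigl(\theta_1\frac{\partial}{\partial\theta_1},\dots,\theta_d\frac{\partial}{\partial\theta_d}\Bigr)f .
\]
Every monomial of $\Delta s_L(\theta_1,\dots,\theta_d)$ has the elements of $L$ as its exponents. Since $P$ is symmetric,
\begin{equation}\label{eq.rho}
\rho(\Delta s_L)=V(1,\dots,d)\,s_L(1,\dots,d)\,P(L).
\end{equation}
Also $\rho(u^n)=0$ for $|n|>K$. Therefore $\rho(f)$ is the coefficient of $U$ in $f\cdot\sum_{|n|\le K}\rho(u^n)\,U/u^n$.

The polynomial $\Pi^d\Delta$ has a nonzero constant term. Divide the last sum by it in $\Q[[u]]$, discard the monomials that do not divide $U$, and clear denominators. We obtain $\psi\in\Z[u]$ and $\kappa_0>0$ such that
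\begin{equation}\label{eq.psi}
[U]\,\bigl(\psi\,\Pi^d\Delta f\bigr)=\kappa_0\,\rho(f)\qquad\text{for all }f .
\end{equation}

\smallskip\noindent
{\it Step 3: Definition of the $W_i$.} Choose positive integers $C$ and $E$ with
\[
|\psi|\,\Pi^d\Delta^2\preceq C\sum_{j=0}^Es^j .
\]
Let $\Psi$ be $C\sum_{j=0}^{E+2M}s^j$ with its term in the monomial $U$ deleted. Put
\[
Y=(1+|\psi|)(1+y^2)+y\psi ,
\]
and note that $(1+y)Y\succeq0$. Define $\fm=v^dzyU$ and, for $2\le i\le d$,
\begin{align*}
W_1&=vz\,\Pi\,Y, & W_i&=v\,\Pi\,\bigl(1+z(1+y)|\psi|\Delta^2\bigr),\\
W_{d+1}&=v^dz(1+y)\Psi, & W_{d+i}&=1+y .
\end{align*}
Property (i) is clear.

\smallskip\noindent
{\it Step 4: Proof of (ii).} We use \eqref{eq.CB} for a $k\times k$ minor. For each $i\in S\cap[d]$, the factor $\Pi$ in $W_i$ gives
\[
\Pi\prod_{j\in S,\ j>d}(\theta_j-\theta_i)^2\succeq0 .
\]
All weights other than $W_1$ are $\succeq0$, and $W_1W_j\succeq0$ for $j>d$. Hence $T_S\succeq0$ unless $1\in S\subseteq[d]$. For such an $S$, we use $(1+y)Y\succeq0$ again to get
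\[
T_S\succeq T_S^-:=v^kzy\,\psi\,\Pi^k\,V(\theta_S)^2G(\theta_S).
\]

Suppose first that $k<d$. Choose $i\in[d]\setminus S$ and let $S'=(S\setminus\{1\})\cup\{i\}$. We have $V(\theta_{S'})^2\succeq1$, $\Delta^2\succeq V(\theta_S)^2$ and $G(\theta_{S'})\succeq G(\theta_S)$. Therefore
\[
T_{S'}\succeq k\,v^kzy\,|\psi|\Delta^2\,\Pi^k\,V(\theta_{S'})^2G(\theta_{S'})\succeq k\,|T_S^-| .
\]
Each $S'$ arises from at most $k$ sets $S$, so the minor is $\succeq0$. For $k>d$ there is no exceptional $S$.

Now let $k=d$, so that the only exceptional set is $S=[d]$. Let $S^*=\{d+1,\dots,2d\}$, $n=\deg G$ and $g=G(1,\dots,1)$. Since $\theta_i\preceq d(1+s)$ and $\theta_{d+i}\succeq2d\Lambda$ for $i\le d$, we have
\[
|T_{[d]}^-|\preceq v^dzy\,g\,(2d)^n\,C\sum_{j=0}^{E+n}s^j,\qquad
T_{S^*}\succeq v^dzy\,g\,(2d)^n\,\Psi\Lambda^n .
\]
It suffices to check that $\Psi\Lambda^n$ dominates $Cs^j$ for each $j\le E+n$, except at the monomial $U$. For $j\le E+2M$, use the constant term of $\Lambda^n$. For larger $j$, choose $l$ with $E+M<j-lM\le E+2M$. Then $l\le n$, so $\Lambda^n\succeq s^{lM}$. Also $\Psi\succeq Cs^{j-lM}$, because $j-lM>\deg U$. This proves (ii).

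\smallskip\noindent
{\it Step 5: Proof of (iii).} The term $T_S$ is homogeneous in $v$. Its degree is $|S\cap[d]|$, plus $d$ if $d+1\in S$. So among the sets of size $d$, only $[d]$ and $S^*$ can contribute to $\fm$.

The term $T_{S^*}$ is a constant times $v^dz(1+y)^d\Psi$ times a power of $\Lambda$. It does not contain $\fm$, since $\Psi$ does not contain $U$ and $M>\deg U$. The coefficient of $v^dzy$ in $T_{[d]}$ is $\psi\,\Pi^d\Delta^2G$. Now apply \eqref{eq.psi} and \eqref{eq.rho}.
\end{proof}

\subsection{Completion of the proof}

Let $F\in\Z[n_1,\dots,n_{11}]$, take $d=12$, and define the symmetric polynomial
\[
P(\ell_1,\dots,\ell_{12})=2\prod_{\sigma\in\mathfrak S_{12}}F\bigl(\ell_{\sigma(2)}-2\ell_{\sigma(1)},\,\ell_{\sigma(3)}-3\ell_{\sigma(1)},\,\dots,\,\ell_{\sigma(12)}-12\ell_{\sigma(1)}\bigr)^2-1 .
\]
Apply Proposition~\ref{prop.atoms} to $P$. If $F$ has no integer zero, then $P\ge1$ on $\Z^{12}$, and all Hankel minors are $\succeq0$.

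Suppose that $F(n)=0$. Take $\ell_1$ large and $\ell_{i+1}=n_i+(i+1)\ell_1$. This gives a set $I_0$ of $12$ distinct positive integers with $P(I_0)=-1$. With $J_0=\{0,\dots,11\}$ we have $G_{I_0,J_0}=s_{I_0}$, so $[\fm]H_{I_0,J_0}<0$.

We now make three changes to the sequence, each of which preserves this alternative.

\medskip\noindent
{\it Step 1: Passing to one variable.} Let $g=\deg\fm$. Replace the $i$th of the $15$ variables by $x^{e_i}$, where
\[
e_i=(g+1)^{15}+(g+1)^{i-1},
\]
and let $x^w$ be the image of $\fm$. A monomial of degree greater than $g$ is sent to a higher power of $x$ than $x^w$, and one of degree less than $g$ to a lower power. Monomials of degree $g$ have distinct images, by uniqueness of expansions in base $g+1$. So only $\fm$ is sent to $x^w$. Nonnegative minors remain nonnegative, and the coefficient of $\fm$ becomes that of $x^w$. We continue to write $a_n$, $W_i$, $\theta_i$ for the images.

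\medskip\noindent
{\it Step 2: Adding an atom at zero.} Let $N=w+1$. Put $\tilde a_0=1+x^Na_0$, and $\tilde a_n=x^Na_n$ for $n\ge1$. Note that $\tilde a_0\succeq0$ by Proposition~\ref{prop.atoms}(ii). For a $k\times k$ minor,
\begin{equation}\label{eq.tilde}
H_{I,J}(\tilde a)=x^{Nk}H_{I,J}(a)+
\begin{cases}
x^{N(k-1)}H_{I\setminus\{0\},\,J\setminus\{0\}}(a)&\text{if }0\in I\cap J,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

For $x>0$, the numbers $\tilde a_n/\tilde a_0$ are the moments of a probability measure with exactly $25$ atoms, namely $0,\theta_1,\dots,\theta_{24}$. Its Jacobi matrix has size $25$ and determinant zero. So its S-fraction has positive coefficients $\tilde\alpha_1,\dots,\tilde\alpha_{48}$, and $\tilde\alpha_{49}=0$.

The $\tilde\alpha_i$ are ratios of products of Hankel determinants, so they are computable rational functions of $x$. The diagonal entries of the Jacobi matrix are $\tilde\alpha_1$ and $\tilde\alpha_{2j}+\tilde\alpha_{2j+1}$, and they are at most the largest eigenvalue $\theta_{24}(x)$. Hence the $\tilde\alpha_i$ are bounded as $x\downarrow0$, and they have no poles on $[0,\infty)$. Their least common denominator $Q\in\Q[x]$, normalised by $Q(0)=1$, is thus positive on $[0,\infty)$.

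\medskip\noindent
{\it Step 3: Clearing denominators.} Let $Q_1$ be the truncation of the series $1/Q$ modulo $x^N$, so that $QQ_1=1+x^Nr$ for a polynomial $r$. By Theorem~\ref{thm.Polya}, for large $R$ the polynomial $(1+x)^RQ$ has degree at least $\deg r$ and all its coefficients are strictly positive. For a large integer $C$, the polynomial
\[
\Omega=QQ_1+Cx^N(1+x)^RQ
\]
therefore satisfies $\Omega\succeq0$, $\Omega\equiv1\pmod{x^N}$ and $Q\mid\Omega$.

Choose a positive integer $c$ such that all the polynomials $\alpha_i=c\,\tilde a_0\Omega\,\tilde\alpha_i$ have integer coefficients. They are positive for $x>0$. The S-fraction with coefficients $\alpha_1,\dots,\alpha_{48}$ generates the sequence
\[
\hat a_n=(c\,\tilde a_0\Omega)^n\,\tilde a_n/\tilde a_0 .
\]
For a $k\times k$ minor, with $\nu=\sum_{i\in I}i+\sum_{j\in J}j$,
\begin{equation}\label{eq.hat}
H_{I,J}(\hat a)=c^\nu\,\Omega^\nu\,\tilde a_0^{\,\nu-k}\,H_{I,J}(\tilde a).
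\end{equation}
Apart from the minor $\hat a_0=1$, we have $\nu\ge k$. The multiplier in \eqref{eq.hat} is then a polynomial that is $\succeq0$ and congruent to $c^\nu$ modulo $x^N$.

\medskip
By \eqref{eq.tilde} and \eqref{eq.hat}, all minors of $\hat a$ of sizes other than $12$ and $13$ are $\succeq0$. If $F$ has no integer zero, then all minors are $\succeq0$. If $F$ has an integer zero, then $0\notin I_0$ and $w<N$ give
\[
[x^{12N+w}]\,H_{I_0,J_0}(\hat a)=c^\nu\,[x^w]\,H_{I_0,J_0}(a)<0 .
\]
Every step of the construction is effective, so Theorem~\ref{thm.S} follows from Theorem~\ref{thm.Sun}. \qed

\section{Final remarks}\label{sec.final}

Our theorems rule out a general criterion. They do not decide any individual conjecture, such as Sokal's conjecture on the Graham--Knuth--Patashnik recurrence, which is stated as open in \cite{Sal}. The sequences constructed here have carefully placed zero coefficients, and a natural family may well admit an exact criterion, as happens in \cite{Zhu}.

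Theorem~\ref{thm.J} needs several variables, and Theorem~\ref{thm.S} allows the $\alpha_i$ to have negative coefficients. We have not been able to remove both features at once.

\begin{prob}
Is coefficientwise Hankel-total positivity decidable for the J-fractions \eqref{eq.ABCD} when $A,B,C,D\in\N[x]$ are polynomials in one variable?
\end{prob}

The extra weight $A$ at height zero supplies the constant term of $p+mq$, which Lemma~\ref{lem.pencil} needs. Without it, \eqref{eq.ABCD} is the moment fraction of a Sheffer family of orthogonal polynomials.

\begin{prob}
Is the property decidable when $\gamma_n=B+nC$ for all $n\ge0$ and $\beta_n=n(D+nD')$, with $B,C,D,D'\in\N[\mathbf x]$?
\end{prob}

The size $12$ in Theorem~\ref{thm.S} comes from the number of unknowns in Theorem~\ref{thm.Sun}. The case most often studied in combinatorics is that of $2\times2$ minors.

\begin{prob}
Is it decidable whether all $2\times2$ Hankel minors of a sequence in $\N[x]$ with a rational generating function have nonnegative coefficients?
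\end{prob}

\end{document}
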